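\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Twist-minimal trace formulas for Hecke operators and the Selberg eigenvalue conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
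\begin{abstract}
We prove an explicit trace formula for all Hecke operators on twist-minimal Maass forms of weight $0$ or $1$, for every conductor and character. Booker, Lee and Str\"ombergsson obtained the case of $T_{\pm1}$ in weight $0$ by sieving, and asked for a direct proof; ours is direct. Using operators at primes dividing the conductor, we verify the Selberg eigenvalue conjecture for $\Gamma_0(1980)$, a group not covered by their theorem.
\end{abstract}
\maketitle

\section{Introduction}
Booker, Lee and Str\"ombergsson \cite[Theorem~1.7]{BLS} computed the trace of $T_{\pm1}$ on twist-minimal Maass forms of weight $0$. They deduced the Selberg eigenvalue conjecture for $\Gamma_1(N)$ with $N\le880$ and for $\Gamma(N)$ with $N\le226$ \cite[Theorem~1.1]{BLS}, and these ranges are still the record \cite[\S7]{DFS}. Our main result, Theorem~\ref{thm:TF}, extends their trace formula to all Hecke operators, including those at ramified primes, and to weight $1$. It has the following application.

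\begin{theorem}\label{thm:SEC}
The Selberg eigenvalue conjecture holds for $\Gamma_0(1980)$.
\end{theorem}

\begin{remarks}\
\begin{itemize}
\item For Maass forms, an explicit formula for general $T_n$ has been available only for squarefree level and trivial character. It is due to Str\"ombergsson and is stated in \cite[Theorem~3.1]{SH}. Rigorous computation of Maass forms by the trace formula has accordingly been limited to squarefree level and weight $0$ \cite{LD}. For holomorphic forms of weight at least $2$, Child \cite{Chi} found a twist-minimal formula for $T_n$ by sieving, and our factors $S_p$ have counterparts there.

\item In \cite[Remarks~1.3]{BLS} the authors ask for a proof without sieving, and for the reason that so many terms cancel. We choose at each prime a test function that detects exactly the twist-minimal representations. At a special or supercuspidal prime its hyperbolic orbital integrals vanish. A parabolic term contains only one logarithm, so it can survive at most one such prime. The use of types in the adelic trace formula for twist-minimal forms goes back to Palm \cite{Pal}, and our function at special primes is, up to sign, the Euler--Poincar\'e function of Kottwitz \cite{Kot}.

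\item The forms that remain to be treated in Theorem~\ref{thm:SEC} are twist minimal of conductor $990$ or $1980$, and their principal congruence level is $330$. They therefore lie outside both ranges of \cite{BLS}. We use the positivity method of \cite{BS}, after splitting the spectrum by Atkin--Lehner signs. Only sixteen class numbers are needed.

\item This falls far short of the full conjecture. We do not enlarge the ranges $880$ and $226$ for $\Gamma_1(N)$ and $\Gamma(N)$, and we do not improve the general bound $\lambda_1\ge975/4096$ of Kim and Sarnak \cite{Kim}.
\end{itemize}
\end{remarks}

The trace formula is stated in \S\ref{ss:prelim}--\ref{ss:TF}. The local test functions and their integrals are the subject of \S\ref{sec:local}, and \S\ref{sec:global} assembles them. Theorem~\ref{thm:SEC} is proved in \S\ref{sec:1980}.

\subsection{Preliminaries on twist-minimal forms}\label{ss:prelim}
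Let $\chi$ be a Dirichlet character modulo $N$, and define $\kappa\in\{0,1\}$ by $\chi(-1)=(-1)^\kappa$. Let $\omega$ be the finite order idele class character with $\omega_p(p)=\chi(p)$ for $p\nmid N$. We write $\FF(\chi)$ for the set of cuspidal automorphic representations $\pi$ of $\GL_2(\A)$ such that
\begin{enumerate}
\item $\pi$ has central character $\omega$ and conductor $N$;
\item no twist of $\pi$ by a Dirichlet character has smaller conductor;
\item $\pi_\infty$ is induced from $(\sgn^\epsilon|\cdot|^{ir_\pi},\sgn^{\epsilon+\kappa}|\cdot|^{-ir_\pi})$ for some $\epsilon$ and $r_\pi$.
\end{enumerate}
These correspond to the normalized twist-minimal Maass newforms of weight $\kappa$ and character $\chi$, with Laplace eigenvalue $\frac14+r_\pi^2$. For $\kappa=1$ they include the holomorphic forms of weight $1$. The eigenvalue $a_\pi(n)$ of $T_n$ is given by $L(s,\pi)=\sum_{n\ge1}a_\pi(n)n^{-s}$. For $\kappa=0$ we also put $a_\pi(-n)=(-1)^\epsilon a_\pi(n)$.

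For $p\mid N$ let $e=\ord_pN$, and let $\chi_p$ be the \emph{primitive} character, of conductor $p^s$, that induces the $p$-part of $\chi$. We view $\chi_p$ as a function on $\Z_p$; it is identically $1$ if $s=0$. Then $\omega_p=\overline{\chi}_p$ on $\Z_p^\times$. We call $p$
\[
\text{\emph{principal} if }s=e,\qquad\text{\emph{special} if }(e,s)=(1,0),\qquad\text{\emph{supercuspidal} if }e\ge\max\{2,2s\}.
\]
A twist-minimal $\pi_p$ is a principal series with one unramified inducing character, an unramified twist of the Steinberg representation, or a supercuspidal representation. In the last case $2s\le e$ by \cite[Prop.~3.4]{Tun}. These three possibilities match the three kinds of primes. So $\FF(\chi)$ is empty unless every $p\mid N$ is of one of these kinds, which we assume from now on. Let $N_0$ be the product of $p^e$ over the principal primes, and put $N_1=N/N_0$.

At a supercuspidal prime $a_\pi(p)=0$. At a special prime $a_\pi(p^j)=a_\pi(p)^j$ and $a_\pi(p)^2=\omega_p(p)/p$. It is therefore enough to treat those $n\ne0$ that are divisible by no supercuspidal prime and by the square of no special prime. We call such $n$ \emph{admissible}, with the further requirement that $n>0$ if $\kappa=1$.

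\subsection{The twist-minimal trace formula}\label{ss:TF}
Let $g$ be even and continuous, and put $h(r)=\int_\R g(u)e^{iru}\,du$. As in \cite{BLS}, the pair $(g,h)$ is of \emph{trace class} if, for some $\delta>0$, $h$ is analytic and $O((1+|r|)^{-2-\delta})$ in the strip $|\Im r|<\frac12+\delta$. Put $g_0(u)=g(u)/\cosh^\kappa(u/2)$. The symbol $\delta_P$ is $1$ or $0$ according as $P$ is true or false. Fix an admissible $n$.

\subsubsection*{Identity term}
For $p\mid N$ put
\[
M_p=\begin{cases}
(p+1)p^{e-1}&\text{if $p$ is principal},\\
p-1&\text{if $p$ is special},\\
(p-1)\nu&\text{if $p$ is supercuspidal and }e=2,\\
(p^2-1)(p-1)p^{e-3}&\text{if $p$ is supercuspidal and $e$ is odd},\\
(p^2-1)p^{e-3}\nu&\text{if $p$ is supercuspidal and $e\ge4$ is even},
\end{cases}
\]
and $M_p'=M_p/(p-1)$. For odd $p$ we take $\nu=(p-\chi_p(-1))/2$ if $e=2$, and $\nu=(p-1)/2$ if $e\ge4$. For $p=2$ we take $\nu=1$ if $e=2$, and $\nu=\delta_{2s=e}$ if $e\ge4$.

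\subsubsection*{Elliptic and hyperbolic terms}
Let $t\in\Z$ be such that $D=t^2-4n$ is not a square. Write $D=\Delta\ell^2$ with $\Delta$ a fundamental discriminant and $\ell>0$, and let $\psi_\Delta=(\frac\Delta\cdot)$. For a prime $p$ put
\[
\psi=\psi_\Delta(p),\qquad m=\ord_p\ell,\qquad\rho=2m+\delta_{\psi=0}.
\]
Choose an integer $x$ with $x^2-tx+n\equiv(2x-t)^2\equiv0\pmod{p^\rho}$. It is unique modulo $p^{\lceil\rho/2\rceil}$, and for odd $p$ one can take $x\equiv t/2$. For $p\nmid N$ put $S_p=1+(p-\psi)(p^m-1)/(p-1)$. For principal $p$ put
\[
S_p=\begin{cases}
\chi_p(x)\,\dfrac{2(p-\psi)p^m+(\psi-1)M_p}{p-1}&\text{if }\rho\ge2e-1,\\[6pt]
p^m\bigl(\chi_p(\xi_1)+\chi_p(\xi_2)\bigr)&\text{if }\rho<2e-1\text{ and }\psi=1,\\
0&\text{otherwise},
\end{cases}
\]
where $\xi_1,\xi_2\in\Z_p$ are the roots of $X^2-tX+n$. For special or supercuspidal $p$ put
\[
S_p=\begin{cases}
(\psi-1)M_p'\,\chi_p(x)&\text{if }\rho\ge e-1,\\
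E_p&\text{if }\rho=e-2\text{ and }\psi\ne1,\\
0&\text{otherwise},
\end{cases}
\]
where
\[
E_p=\begin{cases}
\sum_{y\in\F_p,\ y^2=n}\chi_p(y)&\text{if }e=2,\\
p^{e-3}\chi_p(x)&\text{if $e\ge3$ is odd},\\
(p+1)p^{e-3}\chi_p(t/2)&\text{if $e\ge4$ is even and }p>2,\\
0&\text{if $e\ge4$ is even and }p=2.
\end{cases}
\]
Finally, with $b=|D|/|4n|$, put
\[
A(t,n)=\biggl(\frac{t}{2\sqrt{|n|}}\biggr)^{\!\kappa}\cdot\begin{cases}
g_0\Bigl(\log\frac{(|t|+\sqrt D)^2}{4|n|}\Bigr)&\text{if }D>0,\\[6pt]
\dfrac{\sqrt b}{2\pi}\displaystyle\int_\R\frac{g_0(u)\cosh(u/2)}{\sinh^2(u/2)+b}\,du&\text{if }D<0.
\end{cases}
\]

\subsubsection*{Parabolic terms}
Let $ad=n$ with $a,d\in\Z$ and $d>0$. Put $u=\log|a/d|$ and
\[
\Phi_j=\prod_{p\mid N_0}\bigl(\chi_p(aj)+\chi_p(d)\overline{\chi_p(j)}\bigr)\qquad(j\ge1).
\]
For a prime $p$ we now write $m=\ord_p(a-d)$, with $m=\infty$ and $p^{-m}=0$ if $a=d$. For $p\nmid N_1$ put
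\[
c_p=\begin{cases}
\delta_{a\ne d}\,(1-p^{-m})/(p-1)&\text{if }p\nmid N,\\
m&\text{if $p\mid N_0$ and }m<e,\\
e-1+\frac{p+1}{2(p-1)}(1-p^{e-1-m})&\text{if $p\mid N_0$ and }e\le m<\infty,\\
e-\frac12&\text{if $p\mid N_0$ and }a=d.
\end{cases}
\]
For $p\mid N_1$ put
\[
\Psi_p=\begin{cases}
2-p^{-m}&\text{if $e=1$ and }p\nmid n,\\
\chi_p(a)M_p'\bigl(p^{1-e/2}-p^{-m}\bigr)&\text{if $e$ is even and }m\ge e/2,\\
\chi_p(a)M_p'\bigl(\frac{2}{p+1}p^{(3-e)/2}-p^{-m}\bigr)&\text{if $e\ge3$ is odd and }m\ge(e-1)/2,\\
0&\text{otherwise}.
\end{cases}
\]
Let $\cs$ denote $\sinh$ if $n>0$ and $\cosh$ if $n<0$, and put
\begin{multline*}
W(u)=\int_0^\infty\frac{g(u+v)+g(u-v)-2g(u)}{4\sinh(v/2)}\,e^{-\kappa v/2}\,dv\\
-\cosh^\kappa\frac u2\int_{|u|}^\infty g_0'(v)\log\Bigl(\cs\frac{|u|}2+\cs\frac v2\Bigr)dv.
\end{multline*}
If $N_1=1$ we define, with $\gamma_0$ denoting Euler's constant,
\begin{multline*}
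P(a,d)=\Phi_1\biggl\{\Bigl(\log\frac{\pi\sqrt{|n|}}{N}-\frac{\Gamma'}{\Gamma}\Bigl(\frac{1+\kappa}2\Bigr)+\delta_{a=d}\gamma_0-\sum_pc_p\log p\Bigr)g(u)+W(u)\biggr\}\\
+2\sum_{j\ge2}\frac{\Lambda(j)}j\Phi_j\,g(u+2\log j)-\delta_{N=1}\frac{h(0)}4.
\end{multline*}
If $N_1=p^e$ is a prime power we define
\[
P(a,d)=-\log p\,\Bigl(\Psi_p\Phi_1g(u)+2\delta_{e=1,\ p\nmid a}\sum_{j\ge1}p^{-j}\Phi_{p^j}\,g(u+2j\log p)\Bigr).
\]
If $N_1$ has two or more prime factors we define $P(a,d)=0$.

\begin{theorem}\label{thm:TF}
Let $n$ be admissible and let $(g,h)$ be of trace class. Let $n'$ be the largest divisor of $|n|$ coprime to $N$, and let $\chi_0$ be the trivial character modulo $N$. Then
\begin{align*}
\sum_{\pi\in\FF(\chi)}a_\pi(n)h(r_\pi)
={}&-\delta_{\sqrt n\in\Z}\frac{\prod_{p\mid N}M_p\chi_p(\sqrt n)}{12\sqrt n}\int_\R\frac{g_0'(u)}{\sinh(u/2)}\,du
-\delta_{\chi=\chi_0}\frac{\mu(N)\sigma_1(n')}{\sqrt{|n|}}h\Bigl(\frac i2\Bigr)\\
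&+\sum_{\substack{t\in\Z\\ \sqrt{t^2-4n}\notin\Q}}\frac{L(1,\psi_\Delta)}{\ell}\Bigl(\prod_pS_p\Bigr)A(t,n)
+\sum_{\substack{ad=n\\d>0}}P(a,d).
\end{align*}
\end{theorem}

\begin{remark}
For $\kappa=0$ and $n=\pm1$ this differs in two places from Theorem~1.7 in the version of \cite{BLS} that we used. There the term $h(i/2)$ is included only for $n=1$, and for $n=1$ the coefficient of $g(0)$ is larger by $\frac12\Phi_1\log2$. Both appear to be misprints, since \cite[Theorem~2.1]{BLS} agrees with our formula at $N=1$.
\end{remark}

\section{Local test functions}\label{sec:local}
Fix a prime $p$ and write $K=\GL_2(\Z_p)$, with volume $1$. We define a function $\phi$, invariant under conjugation by $K$, on the set of $\gamma\in M_2(\Z_p)$ with $\det\gamma\in n\Z_p^\times$. We then put $f_p(z\gamma)=\omega_p(z)^{-1}|n|_p^{1/2}\phi(\gamma)$ for $z\in\Q_p^\times$, and $f_p=0$ elsewhere.

The values of $\phi$ are described as follows. A matrix $\gamma$ has \emph{depth} $i$ if $\gamma=x+p^iB$ with $x\in\Z_p$ and $B$ integral and nonscalar modulo $p$. Scalars have infinite depth. We call $\gamma$ \emph{split}, \emph{elliptic} or \emph{nilpotent} according as $B$ modulo $p$ has two, no or one eigenvalue in $\F_p$. In the nilpotent case we choose $x$ so that $B$ is nilpotent modulo $p$. In each list below, $\phi$ vanishes on all matrices that are not mentioned.

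\begin{lemma}\label{lem:test}
There is a choice of $\phi$ with the following values.
\begin{enumerate}
\item If $p\nmid N$ then $\phi=1$.
\item If $p$ is principal then $\phi(\gamma)$ is $M_p\chi_p(x)$ for $i\ge e$; it is $p^{e-1}\chi_p(x)$ for nilpotent $\gamma$ with $i=e-1$; and it is $p^i(\chi_p(\xi_1)+\chi_p(\xi_2))$ for split $\gamma$ with $i<e$ and eigenvalues $\xi_1,\xi_2$.
\item If $p$ is special and $p\mid n$ then $\phi(\gamma)=-1$ when $p\mid\tr\gamma$.
\item Let $p$ be supercuspidal with $e=2k+2$, or special with $p\nmid n$ and $k=0$. Then $\phi(\gamma)$ is $M_p\chi_p(x)$ for $i>k$. For $i=k$ it is $-M_p'\chi_p(x)$ if $\gamma$ is nilpotent, and $E_p$ if $\gamma$ is elliptic. Here $E_p$ is formed with $\tr\gamma$ and $\det\gamma$ in place of $t$ and $n$, and is read as $-2$ if $p$ is special.
\item Let $p$ be supercuspidal with $e=2k+1$, and put $c=p^{e-3}$. Then $\phi(\gamma)$ is $M_p\chi_p(x)$ for $i>k$. For $i=k$ it is $(p-1)(p\varepsilon-1)c\,\chi_p(x)$, where $\varepsilon=1,-1,0$ for split, elliptic, nilpotent $\gamma$. For nilpotent $\gamma$ with $i=k-1$ it is $c\,\chi_p(x)$ if $p^2\nmid\det B$, and $-(p-1)c\,\chi_p(x)$ if $p^2\mid\det B$.
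\end{enumerate}
Let $\pi$ be an irreducible generic representation of $\GL_2(\Q_p)$ with central character $\omega_p$. If $\pi$ is twist minimal of conductor $p^{\ord_pN}$, then $\tr\pi(f_p)$ is the coefficient of $|n|_p^s$ in $L(s,\pi)$. Otherwise $\tr\pi(f_p)=0$. For supercuspidal $p$, the operator $\pi(f_p)$ vanishes on all principal series and all characters.
\end{lemma}

\begin{proof}
For $p\nmid N$ this is the usual Hecke operator.

\emph{Principal primes.} Let $\phi(\gamma)$ be the sum of $\chi_p(y)$ over the $\gamma$-stable lines in $(\Z/p^e)^2$, where $y$ is the eigenvalue of $\gamma$ on the quotient by the line. Then $f_p$ is the $K$-average of the function that first projects to the vectors on which $K_0(p^e)$ acts by $\mat abcd\mapsto\omega_p(d)$, and then applies $|n|_p^{1/2}\sum_{b\bmod p^j}\pi\mat{p^j}b01$ with $j=\ord_pn$. Every $\pi$ with central character $\omega_p$ has conductor at least $p^e$, so the trace is as claimed by newform theory.

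If $i\ge e$ then all lines are stable. If $i<e$ then $B$ is conjugate to a companion matrix, so
\[
\phi(\gamma)=p^i\sum_y\chi_p(x+p^iy),
\]
where $y$ runs over the roots modulo $p^{e-i}$ of the characteristic polynomial of $B$. If $\gamma$ is nilpotent and $e-i\ge2$, the set of roots is stable under adding $p^{e-i-1}$. The sum then vanishes because $\chi_p$ is primitive. The other cases are immediate.

\emph{Special primes.} Let $I=K_0(p)$. If $p\nmid n$, let $\phi(\gamma)+2$ be the number of lines in $\F_p^2$ fixed by $\gamma$. Then $\tr\pi(f_p)=\dim\pi^I-2\dim\pi^K$, as required. If $p\mid n$, the function in (3) is the $K$-average of $-(p+1)\one_{\Pi I}$, where $\Pi=\mat01p0$. Hence $\tr\pi(f_p)=-p^{-1/2}\tr(\Pi|\pi^I)$. On an unramified principal series $\Pi$ swaps the two Bruhat cells and has trace $0$. So it acts by $-\eta(p)$ on the $I$-fixed vector of the twist of the Steinberg representation by $\eta$. The trace is then $\eta(p)p^{-1/2}$, as required. In both cases we note that
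\begin{equation}\label{eq:triv}
\text{$f_p$ has trace $-|n|_p^{1/2}$ on the trivial representation.}
\end{equation}

\emph{Supercuspidal primes with $e=2$.} An irreducible representation contains a cuspidal representation of $\GL_2(\F_p)$ if and only if it is supercuspidal of conductor $p^2$, and it then contains exactly one, with multiplicity one \cite[\S11.5]{BH}. Let $\phi$ be the sum of the cuspidal characters with central character $\chi_p$. They are indexed by the $\nu$ pairs $\{\theta,\theta^p\}$ of distinct characters of $\F_{p^2}^\times$ that extend $\chi_p$. Their values on scalar, nilpotent, split and elliptic classes are $(p-1)\theta(x)$, $-\theta(x)$, $0$ and $-\theta(\xi)-\theta(\xi^p)$ \cite[\S6.4]{BH}. For $\xi\notin\F_p$, the sum of $\theta(\xi)$ over all extensions of $\chi_p$ is zero. So the elliptic value of $\phi$ is the contribution of the omitted extensions, namely $\sum_{\eta^2=\chi_p}\eta(\det\gamma)=E_p$.

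\emph{Supercuspidal primes with $e\ge3$.} Write $\mathrm e(x)=\exp(2\pi ix)$. If $e=2k+2$, let $U=1+p^kM_2(\Z_p)$. Its \emph{simple} characters are $1+p^kX\mapsto\mathrm e(\tr(\beta X)/p)$ with $\beta\in M_2(\F_p)$ elliptic. If $e=2k+1$, let $U$ be the group of matrices $1+p^{k-1}\mat{pa}{b}{pc'}{pd}$ with $a,b,c',d\in\Z_p$. Its simple characters are $\mathrm e((\beta_1b+\beta_2c')/p)$ with $\beta_1,\beta_2\in\F_p^\times$.

We use the following facts from \cite[\S\S12--16, 25.2]{BH}. An irreducible representation contains a simple character of $U$ if and only if it is supercuspidal and twist minimal of conductor $p^e$. The vectors that transform by simple characters then span the representation of the normalizer of $U$ from which it is compactly induced. That representation has dimension $(p-1)p^k$ if $e=2k+2$, and $(p-1)p^{k-1}$ if $e=2k+1$.

In both cases the inverse of $\vol(\Z_p^\times U)$ times this dimension is $(p+1)p^{2k-2}$. So we may take $\phi$ to be the $K$-average of the function
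\[
zv\longmapsto(p+1)p^{2k-2}\chi_p(z)\sum_\vartheta\overline{\vartheta(v)}\qquad(z\in\Z_p^\times,\ v\in U),
\]
where $\vartheta$ runs over the simple characters that agree with $\omega_p$ on $1+p^k\Z_p$. It remains to find the values.

Let $e=2k+2$. The sum over $\vartheta$ is the class function $G(X)=\sum_\beta\mathrm e(-\tr(\beta X)/p)$, where $\beta$ runs over the elliptic matrices with a trace determined by $\chi_p$. There are $\nu p(p-1)$ of these. The sums $G$ are a case of those of Springer \cite{Spr}, and can be evaluated directly. An elliptic $\beta$ has nonzero lower left entry, so
\begin{equation}\label{eq:cusp}
\sum_{y\in\F_p}G\bigl(X+\mat0y00\bigr)=0\qquad\text{for all }X.
\end{equation}
Taking $X$ diagonal, we see that $G$ vanishes on split classes and that $G(x+\mat0100)=-G(x)/(p-1)$ for scalar $x$. Taking $X=\mat001{t}$, we see that the sum of $G$ over the nonscalar classes of trace $t$ is zero. For $p=2$ this makes $G$ vanish on the elliptic class. For odd $p$, the traceless parts of the matrices $\beta$ form a set stable under scaling. So $G$ is constant on the $(p-1)/2$ elliptic classes of trace $0$, and its value there must be $\nu p/\frac{p-1}2=p$. This gives (4).

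Let $e=2k+1$. The sum over $\vartheta$ is $(p\delta_{p\mid b}-1)(p\delta_{p\mid c'}-1)$, and the $K$-average is an average over the $p+1$ lines in $\F_p^2$. If $i\ge k$ then $p\mid b$ for every line, and $p\mid c'$ exactly for the eigenlines of $(\gamma-x)/p^k$. There are $p+1$ eigenlines if $i>k$ and $1+\varepsilon$ if $i=k$. If $i=k-1$ then $\gamma$ must be nilpotent, and only the kernel of $B$ contributes. In that case $p\nmid b$, and $p\mid c'$ if and only if $p^2\mid\det B$. This gives (5).
\end{proof}

\subsection{Orbital integrals}
Let $\gamma$ have trace $t$ and determinant $n$ as in \S\ref{ss:TF}. Give the maximal compact subgroup of its centralizer $T$ volume $1$.

\begin{lemma}\label{lem:orb}
We have $\int_{T\backslash\GL_2(\Q_p)}f_p(y^{-1}\gamma y)\,dy=|n|_p^{1/2}S_p$.
\end{lemma}

\begin{proof}
The double cosets in $T\backslash\GL_2(\Q_p)/K$ correspond to the orders of conductor $p^j$ in $\Q_p[\gamma]$. Their volumes are the unit indices $w_0=1$ and $w_j=(p-\psi)p^{j-1}$ for $j\ge1$. Thus we must evaluate $\sum_{j=0}^mw_j\phi(\gamma_j)$, where $\gamma_j$ is the matrix of $\gamma$ on the $j$th order. It has depth $m-j$. For $j\ge1$ it is nilpotent with $p^2\mid\det B$. The matrix $\gamma_0$ is split, elliptic or nilpotent as $\psi=1,-1,0$, and in the last case $p^2\nmid\det B$. We use the identity
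\begin{equation}\label{eq:w}
(p-1)\sum_{j\le J}w_j-w_{J+1}=\psi-1\qquad(J\ge0).
\end{equation}
Consider the five cases of Lemma~\ref{lem:test} in turn.

Case (1) is immediate. In case (2) with $m<e$, only $j=0$ contributes. With $m\ge e$ the sum is
\[
\chi_p(x)p^{e-1}\Bigl((p+1)\sum_{j\le m-e}w_j+w_{m-e+1}\Bigr),
\]
which equals $S_p$ by \eqref{eq:w}. In case (3) we have $m=0$, and $\psi=0$ or $1$ according as $p\mid t$ or not. In case (4) with $m\le k$, only $j=0$ can contribute. With $m>k$ the sum is $M_p'\chi_p(x)$ times the left side of \eqref{eq:w} for $J=m-k-1$.

In case (5) with $m<k$, only $j=0$ can contribute. For $m\ge k$ the sum is $(p-1)c\,\chi_p(x)$ times
\[
p\psi-1-w_1\quad(m=k),\qquad(p^2-1)\sum_{j<m-k}w_j-w_{m-k}-w_{m-k+1}\quad(m>k).
\]
Both expressions equal $(p+1)(\psi-1)$.
\end{proof}

\subsection{Weighted integrals}
For $ad=n$ and $m=\ord_p(a-d)$, put $F(y)=\phi\mat ay0d$ and
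\[
I_p=\int_{\Z_p}F(y)\,dy,\qquad J_p=\int_{\Z_p}F(y)\log\max(|a-d|_p,|y|_p)\,dy.
\]

\begin{lemma}\label{lem:wt}
If $p\nmid N_1$ then $I_p=1$ for $p\nmid N$ and $I_p=\chi_p(a)+\chi_p(d)$ for $p\mid N_0$. Moreover
\[
J_p+\delta_{a=d}\frac{\log p}{p-1}I_p=-c_pI_p\log p.
\]
If $p\mid N_1$ then $I_p=0$ and $J_p=-(\Psi_p-\delta_{e=1,\ p\nmid n})\log p$.
\end{lemma}

\begin{proof}
If $\ord_py=i<m$ then the matrix is nilpotent of depth $i$, with $x=a$ and $\det B=0$. If $\ord_py\ge m$ then it is split of depth $m$. Write $\one_i$ for the indicator function of $p^i\Z_p$. In the cases of Lemma~\ref{lem:test} we find
\[
F=\begin{cases}
\one_0&\text{in case (1)},\\
p^m(\chi_p(a)+\chi_p(d))\one_m&\text{in case (2) with }m<e,\\
\chi_p(a)p^{e-1}(\one_{e-1}+p\one_e)&\text{in case (2) with }m\ge e,\\
\chi_p(a)M_p'(p\one_{k+1}-\one_k)&\text{in case (4) with }m>k,\\
\chi_p(a)(p-1)c\,(p\one_k-\one_{k-1})&\text{in case (5) with }m=k,\\
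\chi_p(a)(p-1)c\,(p^2\one_{k+1}-\one_{k-1})&\text{in case (5) with }m>k,
\end{cases}
\]
and $F=0$ in all other cases. Since $J_p=-\log p\sum_{i=1}^m\int_{p^i\Z_p}F(y)\,dy$, the lemma follows by summing geometric series.
\end{proof}

\section{Proof of the trace formula}\label{sec:global}
\subsection{The trace formula in general form}
Let $\bar G=\mathrm{PGL}_2$. We use the measure $d^\times a\,dx\,dk$ for $\mat a001\mat1x01k$. Here $dx$ is self-dual, $d^\times a=da/|a|$ on $\R^\times$, and $\Z_p^\times$ and $K=\mathrm O(2)\prod_p\GL_2(\Z_p)$ have volume $1$. Then $\vol(\bar G(\Q)\backslash\bar G(\A))=\pi/3$. Write $\|\cdot\|=\prod_v\|\cdot\|_v$, with the Euclidean norm at $\infty$ and the maximum norm at $p$.

Let $f$ be smooth, $K$-finite, invariant under conjugation by $K$, and compactly supported modulo the centre, on which it transforms by $\omega^{-1}$. By \cite[Theorem~6.33]{GJ},
\begin{align}
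\sum_{\pi\text{ cuspidal}}&\tr\pi(f)+\sum_{\eta^2=\omega}\int_{\bar G(\A)}f(y)\eta(\det y)\,dy
=\frac\pi3f(1)+\int_{\bar G(\Q)\backslash\bar G(\A)}\sum_{\gamma}f(y^{-1}\gamma y)\,dy\label{eq:GJ1}\\
&+\operatorname*{f.p.}_{s=1}\int_{\A^\times}f\mat1y01|y|^s\,d^\times y
+\sum_{\alpha\in\Q^\times\setminus\{1\}}\int_\A f\mat\alpha{(\alpha-1)x}01\log\|(1,x)\|\,dx\label{eq:GJ2}\\
&+\frac1{4\pi}\sum_{\eta_1\eta_2=\omega}\int_\R\tr\bigl(M(ir)^{-1}M'(ir)\varrho_{ir}(f)\bigr)dr
-\frac14\sum_{\substack{\eta_1\eta_2=\omega\\\eta_1=\eta_2}}\tr\bigl(M(0)\varrho_0(f)\bigr).\label{eq:GJ3}
\end{align}
Here $\gamma$ runs over the elements of $\bar G(\Q)$ with irreducible characteristic polynomial, and f.p.\ is the constant term of the Laurent series. The $\eta$'s are idele class characters of finite order. The representation $\varrho_s$ is induced from $(\eta_1|\cdot|^s,\eta_2|\cdot|^{-s})$, and $M(s)$ is the standard intertwining operator.

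\subsection{The test function and the identity term}
Assume until \S\ref{ss:end} that $g\in C_c^\infty(\R)$. Define $Q$ and $\mathsf k$ on $[0,\infty)$ by
\begin{equation}\label{eq:abel}
Q(4\sinh^2(u/2))=g_0(u),\qquad\mathsf k(v)=-\frac1\pi\int_v^\infty\frac{Q'(w)}{\sqrt{w-v}}\,dw,
\end{equation}
so that $Q(w)=\int_\R\mathsf k(w+x^2)\,dx$. For $y\in\GL_2(\R)$ with $n\det y>0$ put
\[
f_\infty(y)=\mathsf k\Bigl(\frac{\sum y_{ij}^2}{|\det y|}-2\Bigr)\Bigl(\frac{\tr y}{2\sqrt{|\det y|}}\Bigr)^{\!\kappa},
\]
and put $f_\infty(y)=0$ otherwise. For real $a,d$ with $ad=n$ and $d>0$, and $u=\log|a/d|$, we have
\begin{equation}\label{eq:Iinf}
\int_\R f_\infty\mat ay0d\,dy=\sqrt{|n|}\,g(u).
\end{equation}
Hence $f_\infty$ has trace $(\sgn n)^\epsilon h(r)$ on the principal series in \S\ref{ss:prelim}(3). It involves only the weights $\pm\kappa$, so it annihilates the discrete series of weight at least $2$.

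Take $f=\prod_vf_v$. By Lemma~\ref{lem:test}, the cuspidal sum in \eqref{eq:GJ1} is the left side of Theorem~\ref{thm:TF}. A character $\eta\circ\det$ can contribute only if it is unramified and all $p\mid N$ are special. By \eqref{eq:triv}, the trivial character then contributes $\mu(N)\sigma_1(n')|n|^{-1/2}h(i/2)$.

Every rational $\gamma$ with a conjugate in the support of $f$ has a multiple, unique up to sign, with determinant $n$ and integral trace. In particular $f(1)=0$ unless $n$ is a square. In that case
\[
f(1)=f(\sqrt n)=\frac{\mathsf k(0)}{\sqrt n}\prod_{p\mid N}M_p\chi_p(\sqrt n),\qquad
\mathsf k(0)=-\frac1{4\pi}\int_\R\frac{g_0'(u)}{\sinh(u/2)}\,du.
\]
This accounts for the first two terms of the theorem.

\subsection{Elliptic and hyperbolic terms}
The sum over $\gamma$ in \eqref{eq:GJ1} is $\frac12\sum_tV_tO_t$. Here $O_t$ is the orbital integral of a matrix of trace $t$ and determinant $n$, and $V_t$ is the covolume of the image in $\bar G$ of its centralizer. By Lemma~\ref{lem:orb}, the finite places contribute $|n|^{-1/2}\prod_pS_p$ to $O_t$. Let $h_\Delta$ be the class number of $\Q(\sqrt\Delta)$.

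If $D>0$ then $V_t=4h_\Delta\log\varepsilon_\Delta=2\sqrt\Delta\,L(1,\psi_\Delta)$, where $\varepsilon_\Delta$ is the fundamental unit. By \eqref{eq:Iinf}, the real place contributes $\sqrt{|n|/D}\,A(t,n)$.

If $D<0$ we give the real torus volume $1$, so that $V_t=\sqrt{|\Delta|}\,L(1,\psi_\Delta)/\pi$. In polar coordinates on the two half-planes, the real place contributes $(t/2\sqrt n)^\kappa$ times
\[
4\pi\int_0^\infty\mathsf k(4b\sinh^2y)\sinh y\,dy=\frac\pi{\sqrt b}\int_0^\infty\frac{\mathsf k(v)}{\sqrt{v+4b}}\,dv
=\frac12\int_\R\frac{g_0(u)\cosh(u/2)}{\sinh^2(u/2)+b}\,du.
\]
The last step uses \eqref{eq:abel} and an integration by parts. In both cases $\frac12V_tO_t$ is the term of the theorem indexed by $t$.

\subsection{Contribution of the cusps}
In the second term of \eqref{eq:GJ2}, write $\alpha=a/d$ with $ad=n$ and $d>0$, and substitute $y=(a-d)x$. By the product formula, the term indexed by $(a,d)$ is
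\begin{equation}\label{eq:hyp}
\sum_vJ_v\prod_{v'\ne v}I_{v'},\qquad\text{where}\quad I_\infty=g(u),\quad
J_\infty=\frac1{\sqrt{|n|}}\int_\R f_\infty\mat ay0d\log\|(a-d,y)\|_\infty\,dy.
\end{equation}
For $C\ge0$ and $R>0$ we have
\[
\frac1{2\pi}\int_{-R}^R\frac{\log(C+x^2)}{\sqrt{R^2-x^2}}\,dx=\log\frac{\sqrt C+\sqrt{C+R^2}}2.
\]
Insert \eqref{eq:abel} in $J_\infty$ and apply this with $C=(a-d)^2/|n|=4\cs^2(u/2)$. The result is
\[
J_\infty=\tfrac12g(u)\log|n|-\cosh^\kappa\frac u2\int_{|u|}^\infty g_0'(v)\log\Bigl(\cs\frac{|u|}2+\cs\frac v2\Bigr)dv.
\]

The first term of \eqref{eq:GJ2} vanishes unless $n$ is a square. In that case put $a=d=\sqrt n$. The integral is $\zeta(s)$ times a product of local factors. At $s=1$, the factor at $p$ has value $I_p$ and derivative $J_p+I_p\log p/(p-1)$, and the factor at $\infty$ has value $I_\infty$ and derivative $J_\infty$. So the finite part is \eqref{eq:hyp} with these derivatives in place of $J_p$, plus $\gamma_0\prod_vI_v$.

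By Lemma~\ref{lem:wt}, the total contribution of $(a,d)$ to \eqref{eq:GJ2} is therefore
\begin{equation}\label{eq:cu}
\begin{cases}
\Phi_1\bigl\{J_\infty+\bigl(\delta_{a=d}\gamma_0-\sum_pc_p\log p\bigr)g(u)\bigr\}&\text{if }N_1=1,\\
-(\Psi_p-\delta_{e=1,\ p\nmid n})\Phi_1g(u)\log p&\text{if }N_1=p^e,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Continuous spectrum}
If some prime is supercuspidal then $\varrho_s(f)=0$. At a special prime the local trace of $\varrho_s(f)$ is zero. Since $M^{-1}M'$ is a sum of operators each acting at one place, \eqref{eq:GJ3} vanishes unless $N_1=1$ or $N_1$ is a special prime.

In these cases the pairs $(\eta_1,\eta_2)$ that contribute correspond to pairs $(\chi_1,\chi_2)$ of primitive Dirichlet characters, obtained by assigning each $\chi_p$ with $p\mid N_0$ to one of the two. The character $\xi=\chi_1\overline\chi_2$ has conductor $N_0$ and parity $\kappa$. For all $j\ge1$,
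\begin{equation}\label{eq:Phi}
\sum_{(\chi_1,\chi_2)}\chi_1(a)\chi_2(d)\xi(j)=\Phi_j.
\end{equation}

Suppose that $N_1=1$. Then $\tr\varrho_{ir}(f)=h(r)\sum_{ad=n,\,d>0}\chi_1(a)\chi_2(d)e^{-iru}$. At a principal prime, the local operator $M_p(s)$ takes the newvector to a multiple of the newvector that is independent of $s$. To see this, let $w=\mat0110$ and let $\mathsf B$ be the Borel subgroup. If $\eta_2$ is ramified at $p$, the newvector $\varphi$ is supported on $\mathsf BK_0(p^e)$, and $M_p\varphi(w)=p^{-e}\varphi(1)$. If $\eta_1$ is ramified at $p$, it is supported on $\mathsf BwK_0(p^e)$, and $M_p\varphi(1)=\varphi(w)$.

Put $\Lambda(z,\xi)=\pi^{-z/2}\Gamma(\frac{z+\kappa}2)L(z,\xi)$. On the relevant $K$-types, $M(s)$ is thus a constant multiple of $\Lambda(2s,\xi)/\Lambda(1+2s,\xi)$. By the functional equation, it is also a constant multiple of $N^{-2s}\Lambda(1-2s,\overline\xi)/\Lambda(1+2s,\xi)$. Hence $M^{-1}M'$ acts at $s=ir$ by
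\[
2\log\frac\pi N-\sum_\pm\frac{\Gamma'}\Gamma\Bigl(\frac{1+\kappa}2\pm ir\Bigr)-2\frac{L'}L(1+2ir,\xi)-2\frac{L'}L(1-2ir,\overline\xi).
\]
For the gamma factors we use
\[
\sum_\pm\frac{\Gamma'}\Gamma\Bigl(\frac{1+\kappa}2\pm ir\Bigr)=2\frac{\Gamma'}\Gamma\Bigl(\frac{1+\kappa}2\Bigr)+\int_0^\infty\frac{(1-\cos rv)e^{-\kappa v/2}}{\sinh(v/2)}\,dv.
\]
For the $L$-functions we move the contour into the region of absolute convergence. The two resulting series are equal, as one sees by interchanging $|a|$ with $d$ and $\chi_1$ with $\chi_2$. By \eqref{eq:Phi}, the contribution of $(a,d)$ is
\begin{multline}\label{eq:eis1}
\Phi_1\biggl\{\Bigl(\log\frac\pi N-\frac{\Gamma'}\Gamma\Bigl(\frac{1+\kappa}2\Bigr)\Bigr)g(u)+\int_0^\infty\frac{g(u+v)+g(u-v)-2g(u)}{4\sinh(v/2)}e^{-\kappa v/2}dv\biggr\}\\
+2\sum_{j\ge2}\frac{\Lambda(j)}j\Phi_j\,g(u+2\log j)-\delta_{N=1}\frac{h(0)}4.
\end{multline}
The last term arises as follows. When $N=1$, the two half-residues at the pole of $\zeta$ give $-\frac12h(0)$. The second term of \eqref{eq:GJ3} gives $\frac14h(0)$, since $M(0)=-1$.

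Suppose now that $N_1=p$ is special. The second term of \eqref{eq:GJ3} vanishes, and in the first only the derivative at $p$ survives. Put $\alpha=\chi_1(p)p^{-s}$, $\beta=\chi_2(p)p^s$ and $z=\alpha/\beta$. The operator $M_p(s)$ acts by $(1-z/p)/(1-z)$ on the spherical vector and by $(z-1/p)/(1-z)$ on the Steinberg $K$-type. The logarithmic derivative in $s$ of the second eigenvalue divided by the first is
\[
-2\log p\sum_{j\in\Z}p^{-|j|}z^j.
\]
The traces of $\varrho_s(f_p)$ on these two $K$-types are opposite, and it vanishes on all others. On the spherical vector its value is $-1$ if $p\nmid n$. If $p\mid n$, its value is $-(\alpha+\beta)/(p+1)$, because the support of $\phi$ is a proportion $1/(p+1)$ of the Hecke double coset. The local factor at $p$ is therefore $-2\log p$ times
\[
1+\sum_{j\ge1}p^{-j}(z^j+z^{-j})\quad(p\nmid n),\qquad\sum_{j\ge1}p^{-j}(\beta z^j+\alpha z^{-j})\quad(p\mid n).
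\]
The factor $\beta$ corresponds to $p\mid d$. Integrating, and using the same symmetry as before, we find that $(a,d)$ contributes
\begin{equation}\label{eq:eis2}
-\log p\,\Bigl(\delta_{p\nmid n}\Phi_1g(u)+2\delta_{p\nmid a}\sum_{j\ge1}p^{-j}\Phi_{p^j}\,g(u+2j\log p)\Bigr).
\end{equation}

\subsection{Concluding the proof of Theorem~\ref{thm:TF}}\label{ss:end}
Adding \eqref{eq:eis1} or \eqref{eq:eis2}, where present, to \eqref{eq:cu} gives $P(a,d)$. This proves the theorem for $g\in C_c^\infty(\R)$.

A general $g$ of trace class can be approximated by first cutting it off smoothly and then convolving with a smooth approximate identity. After decreasing $\delta$, the approximations satisfy the trace class bound uniformly. They therefore also satisfy $g(u),g'(u)\ll e^{-(1+\delta)|u|/2}$ uniformly, and $g'$ is uniformly H\"older continuous. For fixed $n$ the eigenvalues $a_\pi(n)$ are bounded, there are $O(R^2)$ forms with $|r_\pi|\le R$, and $\ell^{-1}L(1,\psi_\Delta)\prod_pS_p\ll_\varepsilon(1+|t|)^\varepsilon$. All terms thus pass to the limit by dominated convergence.\qed

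\section{The group $\Gamma_0(1980)$}\label{sec:1980}
\subsection{Reduction to two conductors}
Suppose that $\pi$ has trivial character, conductor dividing $1980=4\cdot9\cdot5\cdot11$, and eigenvalue less than $\frac14$. Its local components at $2$, $5$ and $11$ are twist minimal. If $\pi_3$ is not, then twisting by $\psi_{-3}$ gives a form of conductor at most $660$. Every proper divisor of $1980$ other than $990$ is also at most $660$. By \cite[Theorem~1.1]{BLS}, we may therefore assume that $\pi\in\FF(\chi_0)$ with $N=990$ or $N=1980$. In both cases $3$ is supercuspidal, $\prod_pM_p=80$, and the constant and parabolic terms of Theorem~\ref{thm:TF} vanish.

Let $\mathcal G$ be the set of squarefree admissible $n\equiv1\pmod3$ that divide $N$:
\[
\mathcal G=\{1,10,22,55,-2,-5,-11,-110\}\quad(N=990),\qquad\mathcal G=\{1,55,-5,-11\}\quad(N=1980).
\]
This is a group modulo squares, and for each $\pi'\in\FF(\chi_0)$ the map $w_{\pi'}(n)=\sqrt{|n|}\,a_{\pi'}(n)$ is a character of it with values $\pm1$. The twist $\pi\otimes\psi_{-3}$ lies in $\FF(\chi_0)$ and has the same eigenvalue and the same character $w_\pi$. It differs from $\pi$ because it has the opposite parity.

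Take
\[
g(u)=\tfrac6{25}(1-x)^3(1+3x+x^2)\quad\text{for }x=|u|/5\le1,\qquad g(u)=0\quad\text{for }|u|>5.
\]
This is the convolution square of $\frac3{10}\max(1-4u^2/25,0)$, and it is of trace class. We have $h\ge0$ on $\R$ and $h\ge h(0)=1$ on $i\R$. By orthogonality of characters,
\begin{equation}\label{eq:pos}
\Sigma:=\sum_{n\in\mathcal G}w_\pi(n)\sqrt{|n|}\sum_{\pi'\in\FF(\chi_0)}a_{\pi'}(n)h(r_{\pi'})
=|\mathcal G|\sum_{w_{\pi'}=w_\pi}h(r_{\pi'})\ge2|\mathcal G|.
\end{equation}
We shall contradict this using Theorem~\ref{thm:TF}.

\subsection{The terms that occur}
At the special primes $S_p=\psi_\Delta(p)-1$. This vanishes if $p\mid n$ and $p\nmid t$, so we may assume that $n\mid t$. Since $n\equiv1\pmod3$, we have $S_3=2$ if $3\mid t$ and $S_3=\psi_\Delta(3)-1$ otherwise. For $N=1980$ the factor $S_2$ is the same as for $N=990$ when $t$ is even, and is $1$ instead of $-2$ when $t$ is odd. In all cases $S=\prod_pS_p$ vanishes if one of $2,3,5,11$ splits in $\Q(\sqrt\Delta)$.

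The support of $g$ restricts us to $t^2/n<151$ for $n>0$ and $t^2/|n|<147$ for $n<0$. Omitting $(n,t)=(1,2)$, where $D=0$, this leaves $42$ pairs with $t\ge0$. The following $26$ have a split prime, which is shown in brackets.
\[
\begin{array}{r|l}
n&t\\\hline
1&0\,[5],\ 3\,[11],\ 4\,[11],\ 5\,[5],\ 7\,[11],\ 8\,[11],\ 10\,[5],\ 11\,[3]\\
10&0\,[11],\ 10\,[11],\ 20\,[3]\\
22&22\,[5]\\
55&0\,[2]\\
-2&2\,[11],\ 4\,[5],\ 6\,[5],\ 10\,[11],\ 12\,[11],\ 14\,[5],\ 16\,[5]\\
-5&0\,[11],\ 5\,[11],\ 15\,[11],\ 20\,[2]\\
-11&0\,[5],\ 22\,[2]
\end{array}
\]
Of the other sixteen, two have $D<0$ and fourteen have $D>0$.

\subsection{Numerical estimates}
Since $-g'(u)=\frac6{25}x(1-x)^2(2+x)$ for $0\le u\le5$, and $\sinh(u/2)\ge u/2$, the identity term is at most
\[
\frac{80}{12}\cdot\frac{24}{25}\int_0^1(1-x)^2(2+x)\,dx=4.8.
\]
The pairs $(1,\pm1)$ have $D=-3$ and together contribute
\[
\frac S6\int_\R\frac{g(u)\cosh(u/2)}{\sinh^2(u/2)+\frac34}\,du.
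\]
For $N=990$ we have $S=8$, so this is at most $\frac{16}9<1.78$. For $N=1980$ we have $S=-4$, so it is negative. The pair $(22,0)$ occurs only for $N=990$. It has $D=-88$, $h_\Delta=2$ and $S=-4$. Its contribution has absolute value $2\int_\R g(u)/\cosh(u/2)\,du\le2$.

For $D>0$, the pairs $(n,\pm t)$ together contribute at most
\[
C=(2-\delta_{t=0})\,\frac{2\sqrt{|n|}}{\sqrt D}\,h_\Delta\log\varepsilon_\Delta\,|S|\,g(u),\qquad u=\log\frac{(t+\sqrt D)^2}{4|n|}.
\]
Table~\ref{tab} gives the values for $N=990$. For $N=1980$ only the rows with $n\in\{1,55,-5,-11\}$ occur, and $|S|$ is no larger.

\begin{table}[ht]
\[
\begin{array}{rrrrlrrr}
n&t&D&h_\Delta&\varepsilon_\Delta&S&u\approx&C<\\\hline
-2&0&8&1&1+\sqrt2&-8&0&1.70\\
-110&0&440&2&21+2\sqrt{110}&-2&0&3.59\\
-11&11&165&2&(13+\sqrt{165})/2&2&2.559&0.83\\
-5&10&120&2&11+2\sqrt{30}&2&3.089&0.44\\
1&6&32&1&1+\sqrt2&-8&3.525&0.12\\
-2&8&72&1&1+\sqrt2&8&3.525&0.11\\
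55&55&2805&4&(53+\sqrt{2805})/2&2&3.970&0.16\\
1&9&77&1&(9+\sqrt{77})/2&-8&4.369&0.02\\
22&44&1848&4&43+2\sqrt{462}&2&4.454&0.03\\
10&30&860&2&44+3\sqrt{215}&-4&4.477&0.02\\
-11&33&1133&1&(101+3\sqrt{1133})/2&-8&4.615&0.01\\
-110&110&12540&8&56+\sqrt{3135}&1&4.718&0.01\\
-5&25&645&2&(127+5\sqrt{645})/2&4&4.844&0.01\\
1&12&140&2&6+\sqrt{35}&-4&4.956&0.01
\end{array}
\]
\caption{The nonzero terms with $D>0$ for $N=990$.}\label{tab}
\end{table}

The last column has sum $7.06$, and the rows needed for $N=1980$ have sum $1.60$. Therefore
\[
\Sigma<4.8+1.78+2+7.06=15.64\quad(N=990),\qquad\Sigma<4.8+1.60=6.40\quad(N=1980).
\]
But \eqref{eq:pos} requires $\Sigma\ge16$ in the first case and $\Sigma\ge8$ in the second. This contradiction proves Theorem~\ref{thm:SEC}.\qed

\begin{thebibliography}{BLS20}
\bibitem[BH06]{BH} C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.
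\bibitem[BLS20]{BLS} A.~R. Booker, M.~Lee and A.~Str\"ombergsson, \emph{Twist-minimal trace formulas and the Selberg eigenvalue conjecture}, J. London Math. Soc. (2) 102 (2020), 1067--1134; arXiv:1803.06016.
\bibitem[BS07]{BS} A.~R. Booker and A.~Str\"ombergsson, \emph{Numerical computations with the trace formula and the Selberg eigenvalue conjecture}, J. reine angew. Math. 607 (2007), 113--161.
\bibitem[Chi21]{Chi} K.~Child, \emph{Twist-minimal trace formula for holomorphic cusp forms}, arXiv:2101.05663.
\bibitem[DFS26]{DFS} N.~Diamantis, S.~Friedberg and F.~Str\"omberg, \emph{Sums of Kloosterman sums formed with modular symbols}, arXiv:2607.10786.
\bibitem[GJ79]{GJ} S.~Gelbart and H.~Jacquet, \emph{Forms of $\GL(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 213--251.
\bibitem[Kim03]{Kim} H.~H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, with Appendix~2 by H.~H. Kim and P.~Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.
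\bibitem[Kot88]{Kot} R.~E. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. (2) 127 (1988), 629--646.
\bibitem[LD25]{LD} D.~Lowry-Duda, \emph{A database of rigorous Maass forms}, arXiv:2502.01442.
\bibitem[Pal12]{Pal} M.~Palm, \emph{Explicit $\GL(2)$ trace formulas and uniform, mixed Weyl laws}, Ph.D. thesis, G\"ottingen, 2012.
\bibitem[SH22]{SH} A.~Seymour-Howell, \emph{Rigorous computation of Maass cusp forms of squarefree level}, arXiv:2201.08760.
\bibitem[Spr76]{Spr} T.~A. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. 36 (1976), 173--207.
\bibitem[Tun78]{Tun} J.~B. Tunnell, \emph{On the local Langlands conjecture for $\GL(2)$}, Invent. Math. 46 (1978), 179--200.
\end{thebibliography}
\end{document}
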